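\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title[Sign retrieval beyond Gaussian type]{Sign retrieval for totally positive generators beyond Gaussian type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $g$ be any totally positive function that is not of finite type. We prove that unsigned samples on a set of lower Beurling density larger than $1+\sqrt2$ determine, up to a sign, every real-valued function in the shift-invariant space generated by $g$. Density larger than $2$ suffices for a class of generators that includes all even ones and all those of Gaussian type. We show by an example that it does not suffice in general.
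\end{abstract}
\maketitle

Let $g\in L^1(\R)$ be a non-zero \emph{totally positive function}. This means that
\[
[X|Y]:=\det\big(g(x_i-y_j)\big)_{i,j}\geq 0
\]
for all sets $X=\{x_1<\dots<x_n\}$ and $Y=\{y_1<\dots<y_n\}$. By Schoenberg's theorem \cite{S51}, up to a translation and a positive factor, these are exactly the functions with
\begin{equation}\label{eq_tp}
\hat g(\xi)=\int_\R g(x)e^{-2\pi i x\xi}\,dx
=e^{-2\pi^2v\xi^2}\prod_\nu\frac{e^{2\pi i\delta_\nu\xi}}{1+2\pi i\delta_\nu\xi},
\end{equation}
where $v\geq0$, $\delta_\nu\in\R\setminus\{0\}$ and $0<v+\sum_\nu\delta_\nu^2<\infty$. When the product is finite, $g$ is of \emph{finite type} if $v=0$, and of \emph{Gaussian type} if $v>0$. We work in the shift-invariant space
\[
V^\infty(g)=\Big\{\sum_{k\in\Z}c_k\,g(\cdot-k):c\in\ell^\infty(\Z)\Big\}.
\]
A set $\Lambda\subseteq\R$ \emph{allows sign retrieval} if any two real-valued $f_1,f_2\in V^\infty(g)$ with $|f_1|=|f_2|$ on $\Lambda$ satisfy $f_1\equiv f_2$ or $f_1\equiv -f_2$. For $g$ of Gaussian type, Romero \cite[Theorem 1]{R20} proved that this holds whenever the lower Beurling density
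\[
D^-(\Lambda)=\liminf_{r\to\infty}\inf_{x\in\R}\frac{\#(\Lambda\cap[x-r,x+r])}{2r}
\]
exceeds $2$.

We treat infinite products in \eqref{eq_tp}, with or without a Gaussian factor. Call the numbers $a_\nu=-1/\delta_\nu$ the \emph{poles} of $g$; they are the poles of its Laplace transform, and are counted with multiplicity. Define the \emph{phase function}
\begin{equation}\label{eq_theta}
\theta(s)=vs+\sum_\nu\int_0^s\frac{dy}{\pi^2+(y-a_\nu)^2},\qquad s\in\R.
\end{equation}

\begin{theorem}[Sign retrieval]\label{th_main}
Let $g$ be a totally positive function that is not of finite type, and let $\Lambda\subseteq\R$.
\begin{itemize}
\item[(a)] If $D^-(\Lambda)>1+\sqrt2$, then $\Lambda$ allows sign retrieval in $V^\infty(g)$.
\item[(b)] The condition $D^-(\Lambda)>2$ is sufficient, provided that
\begin{equation}\label{eq_reg}
\limsup_{s\to+\infty}\frac{\theta(s)}{|\theta(-s)|}\leq1
\qquad\text{or}\qquad
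\liminf_{s\to+\infty}\frac{\theta(s)}{|\theta(-s)|}\geq1 .
\end{equation}
\end{itemize}
\end{theorem}

Condition \eqref{eq_reg} fails only when the quotient keeps oscillating around $1$. It holds in each of the following cases.
\begin{itemize}
\item All but finitely many $\delta_\nu$ have the same sign. If that sign is positive, say, termwise comparison gives $\theta(s)\leq|\theta(-s)|+O(1)$ for $s>0$. This covers Gaussian type, so part (b) contains \cite[Theorem 1]{R20}. It also covers $\exp(-x-e^{-x})$.
\item $g$ is even, since then $\theta$ is odd.
\item $v>0$ and $\sum_\nu|\delta_\nu|<\infty$, since then $\theta(s)/s\to v$ as $|s|\to\infty$.
\item $g(x)=(e^{\alpha x}+e^{-\beta x})^{-1}$ with $\alpha,\beta>0$, since then $\theta'$ is periodic.
\end{itemize}
Some such condition is needed.

\begin{theorem}[Failure above density two]\label{th_counter}
There exist a totally positive function $g$, with $v>0$, and a separated set $\Lambda$ with $D^-(\Lambda)>2$ that does not allow sign retrieval in $V^\infty(g)$.
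\end{theorem}

The best constant in Theorem \ref{th_main}(a) therefore lies in $(2,1+\sqrt2]$; we do not determine it. The constant in part (b) is optimal for every $g$. Indeed, any $N-1$ points are zeros of a non-zero real $N$-periodic element of $V^\infty(g)$, so an $N$-periodic set with $2N-2$ points per period never allows sign retrieval. Finite type must be excluded: in that case $V^\infty(g)$ contains a compactly supported exponential B-spline $B$, and $B\pm B(\cdot-k)$ have the same modulus on $\R$ for large $k$.

The closest earlier result is \cite{R20}, which extends Gr\"ochenig's theorem for the Gaussian \cite{G20}. For the Gaussian and square-summable coefficients, certain sets of critical density are treated in \cite{BBG22}. For ordinary sampling, sharp density theorems are known for Gaussian type \cite{GRS18} and for generators of hyperbolic secant type \cite{GRS20,BB23}. For general continuous totally positive generators, the recent work \cite{DGLST26} settles sampling on lattices and on Kadets-type perturbations of $\Z$.

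The argument in \cite{R20} splits $\Lambda$ into zeros of $f_1-f_2$ and zeros of $f_1+f_2$. It then shows, by Jensen's formula and Rolle's theorem, that a certain subadditive density of each part is at most $1$. By Theorem \ref{th_counter}, no such bound holds for all generators. We keep the splitting and replace the density bound by a nonlinear inequality. The idea is that a function with $x+u$ zeros in $(0,x]$ must grow near $x$ at an exponential rate of at least about $\theta^{-1}(u)$. For a bounded function, an excess of zeros must then be paid for by an earlier deficit, and $\theta$ determines how the two are weighed.

To make this precise, we recall two facts due to Schoenberg and Whitney \cite{SW53}. First, if $g$ is not of finite type, then it is \emph{strictly} totally positive (all $[X|Y]>0$), unless $v=0$, $\sum_\nu|\delta_\nu|<\infty$, and all but finitely many $\delta_\nu$ have the same sign. We call these exceptional generators \emph{one-sided}. Second, if $\hat g(\xi)=\prod_{\nu=1}^\infty(1+2\pi i\delta_\nu\xi)^{-1}$ with positive summable $\delta_\nu$, then
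\begin{equation}\label{eq_sw}
[X|Y]>0\quad\Longleftrightarrow\quad x_i>y_i\ \text{ for all } i.
\end{equation}

For strictly totally positive $g$, the function $\theta$ is an increasing bijection of $\R$. Indeed, a pole $a$ contributes at least a fixed multiple of $\min(1,1/|a|)$ to both $|\theta(\pm\infty)|$, and at least $1/2$ on its own side. We write $\phi=\theta^{-1}$. There are $O(s^2)$ poles in $[-2|s|,2|s|]$, and the remaining ones contribute $O(|s|)$ to \eqref{eq_theta}. Hence
\begin{equation}\label{eq_growth}
|\theta(s)|\leq C(1+s^2),\qquad |\phi(u)|\geq c\sqrt{|u|}\quad(|u|\geq1).
\end{equation}
Here and below, $C,c>0$ may depend on the functions and sets under consideration, but not on the large parameters.

\begin{theorem}[Jensen-type inequality]\label{th_jensen}
Let $g$ be totally positive and not of finite type. Suppose that a non-zero $f\in V^\infty(g)$ vanishes on a set $\Lambda\subseteq(0,\infty)$ whose counting function $n(x)=\#(\Lambda\cap(0,x])$ is $O(1+x)$.
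\begin{itemize}
\item[(a)] If $g$ is strictly totally positive and $\eps>0$, then, for all large $r$,
\[
\int_0^r\phi\big(n(x)-x-\eps r\big)\,dx\leq\eps r\,|\phi(-\eps r)|.
\]
\item[(b)] If $g$ is one-sided and only finitely many $\delta_\nu$ are negative, then $n(x)-x$ is bounded above on $(0,\infty)$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th_main}, assuming Theorem \ref{th_jensen}]
\emph{Step 1}. Choose a rational $D$ with $2<D<\min(3,D^-(\Lambda))$, and with $D>1+\sqrt2$ in case (a). Set $\kappa=D-2$. After discarding points, we may assume that, for some $L>0$, the set $\Lambda$ consists of exactly $DL$ points from each interval $(jL,(j+1)L)$, $j\in\Z$. We are free to apply the reflection $x\mapsto-x$. It changes the signs of the $\delta_\nu$ and replaces $\theta(s)$ by $-\theta(-s)$.

Suppose that $|f_1|=|f_2|$ on $\Lambda$ and that neither $f_1-f_2$ nor $f_1+f_2$ is zero. Partition $\Lambda\cap(0,\infty)$ into a set of zeros of the first function and a set of zeros of the second, with counting functions $n_1,n_2$. Since $n_1(x)+n_2(x)=Dx+O(1)$, Theorem \ref{th_jensen}(b) gives a contradiction if $g$ is one-sided.

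Assume then that $g$ is strictly totally positive. Let $u_i$ interpolate $n_i(x)-x$ linearly between the points $jL$, $j\geq0$. Then
\[
u_i(0)=0,\qquad -1\leq u_i'\leq D-1,\qquad u_1(x)+u_2(x)=\kappa x .
\]
The interpolation error is bounded. Thus Theorem \ref{th_jensen}(a), applied with $\eps/2$, gives for large $r$
\begin{equation}\label{eq_ju}
\int_0^r\phi\big(u_i(x)-\eps r\big)\,dx\leq\eps r\,|\phi(-\eps r)|,\qquad i=1,2.
\end{equation}
In each of the next two steps, $\eps$ is first taken small in terms of $D$, and then a parameter $b$ is taken large. The radius $r$ is comparable to $b$, with constants depending only on $D$.

\smallskip
\noindent\emph{Step 2}. We prove (a). The inequality $D>1+\sqrt2$ says that $\kappa(D+1)>D-1$. Fix $\delta\in(0,1)$ with
\[
(\kappa-2\delta)\frac{D+1}{D-1}\geq1+\delta .
\]
After a reflection, there are arbitrarily large $b$ with $\phi(b)\geq|\phi(-b)|$. Take such a $b$. If $\eps r\leq b$ and $u_i-\eps r\geq-b$ on $[0,r]$, then \eqref{eq_ju} shows that the set $J=\{x\in[0,r]:u_i(x)-\eps r\geq b\}$ satisfies
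\begin{equation}\label{eq_J}
2|J|-r\leq\eps r .
\end{equation}
Note also that, because $u_i(x)\geq-x$, the inequality $u_i(x)\geq\delta x-b$ implies $u_i(x)\geq-b/(1+\delta)$.

Suppose first that $u_1(x),u_2(x)>\delta x-b$ on $[0,7b/\delta]$. Then \eqref{eq_J} applies to $u_1$ with $r=7b/\delta$. But $J\supseteq[3b/\delta,r]$, so $2|J|-r\geq r/7$, a contradiction.

Otherwise, there is a first $t\leq7b/\delta$ at which one of the two functions, say $u_1$, takes the value $\delta t-b$. Then $t\geq b/2$, and $u_2\geq-b/(1+\delta)$ on $[0,t]$. Moreover, $u_2(t)=b+\delta t+l$, where $l=(\kappa-2\delta)t$. Let $r=t+l$. The bounds on $u_2'$ give
\[
u_2\geq b+\delta t\quad\text{on }\big[t-\tfrac{l}{D-1},\,r\big].
\]
Hence \eqref{eq_J} applies to $u_2$, while $2|J|-r\geq l\frac{D+1}{D-1}-t\geq\delta t$. This is again a contradiction.

\smallskip
\noindent\emph{Step 3}. We prove (b). After a reflection, the first alternative in \eqref{eq_reg} holds. Evaluating it at $s=|\phi(-y)|$, we find $C_0$ such that
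\begin{equation}\label{eq_fav}
|\phi(-y)|\leq\phi\big((1+\kappa/4)y+C_0\big),\qquad y\geq0 .
\end{equation}
By \eqref{eq_growth}, and since $5/4<\sqrt2$, there are arbitrarily large $b$ with $\phi(2b)\geq\frac54\phi(b)$. For such a $b$, set $r=8b/\kappa$, $\eta=\eps r\geq C_0$, $x_0=8\eta/\kappa$, and
\[
z=\max(u_1,u_2)-\eta,\qquad z_-=\min(u_1,u_2)-\eta .
\]
Then $z+z_-=\kappa x-2\eta$ and $z_-\geq-x-\eta$. For $x\geq x_0$ we have $z-\kappa x/4\geq0$. If, in addition, $z_-<0$, then
\[
(1+\kappa/4)|z_-|+C_0\leq z-\tfrac34\kappa x+4\eta\leq z-\kappa x/4 .
\]
Whatever the sign of $z_-$, we obtain from \eqref{eq_fav} that
\[
\phi(z)+\phi(z_-)\geq\phi(z)-\phi(z-\kappa x/4)\geq0,\qquad x\geq x_0 .
\]

The function $z$ is $D$-Lipschitz, with $z(0)<0$ and $z(r)\geq3b$. In particular, $z(x)\geq b$ forces $x\geq b/D\geq x_0$. Let $c_1=\kappa/(4D)$. For each $a\in[b,2b]$, the set of $x\in[0,r]$ with $a\leq z(x)<a+c_1b$ has measure at least $c_1b/D$, and on this set $z-\kappa x/4<a\leq z$. Integration against $d\phi(a)$ yields
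\[
\int_{x_0}^r\big(\phi(z)+\phi(z_-)\big)\,dx\geq\frac{c_1b}{D}\big(\phi(2b)-\phi(b)\big)\geq\frac{c_1b}{4D}\,\phi(b).
\]
By \eqref{eq_fav}, $|\phi(-x_0-\eta)|\leq\phi(b)$. So the integrand is at least $-2\phi(b)$ on $[0,x_0]$, and the right-hand side of \eqref{eq_ju} is at most $\eta\phi(b)$. Adding the two inequalities \eqref{eq_ju}, we get $c_1b/(4D)\leq2x_0+2\eta$. This is false for small $\eps$.
\end{proof}

The same inequality extends the sampling theorem of \cite{GRS18} to infinite products. We write $V^p(g)$ for the space with coefficients in $\ell^p(\Z)$.

\begin{corollary}
Let $g$ be totally positive and not of finite type. Then $D^-(\{f=0\})\leq1$ for every non-zero $f\in V^\infty(g)$. If $\Lambda$ is separated and $D^-(\Lambda)>1$, then $\|f\|_{L^p}\asymp\|f|_\Lambda\|_{\ell^p}$ on $V^p(g)$, for $1\leq p\leq\infty$.
\end{corollary}

\begin{proof}
If the zero set had lower density larger than $1$, thinning it as above would give $n(x)=(1+\kappa)x+O(1)$, with $0<\kappa<1$, both before and after reflection. For one-sided $g$ this contradicts Theorem \ref{th_jensen}(b). Otherwise, take $b$ as in Step 2, $r=7b/\kappa$, and $\eps$ small. The integrand in Theorem \ref{th_jensen}(a) is at least $-|\phi(-b)|$ on $[0,2b/\kappa]$ and at least $|\phi(-b)|$ on the rest of $[0,r]$, which is impossible.

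By \cite[Theorem 3.1]{GRS18}, the norm equivalences hold as soon as no non-zero element of $V^\infty(g)$ vanishes on a weak limit of integer translates of $\Lambda$. That theorem applies because $g$ is continuous, decays exponentially, and $\hat g$ has no zeros. Since $\Lambda$ is separated, each weak limit has lower density at least $D^-(\Lambda)>1$.
\end{proof}

We prepare the proof of Theorem \ref{th_jensen} with three lemmas, which use the following standard facts. The function in \eqref{eq_tp} is the probability density of $\sqrt v Z+\sum_\nu\delta_\nu(\mathcal E_\nu-1)$, where $Z$ is standard normal, the $\mathcal E_\nu$ are standard exponential, and all are independent. In particular, it is log-concave. Every mode of a unimodal density with standard deviation $\sigma$ satisfies \cite{JR51}
\begin{equation}\label{eq_mode}
|\text{mode}-\text{mean}|\leq\sqrt3\,\sigma .
\end{equation}
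If $g$ is not of finite type, it is a uniform limit of functions of Gaussian type with distinct poles. To see this, truncate the product, perturb $v$ and the poles slightly, and use dominated convergence in \eqref{eq_tp}.

We also need Sylvester's identity and the three-term relation between minors \cite[Chapter 1]{P10}. Writing $Xx$ for $X\cup\{x\}$, they state that, for $x<x'$ and $y<y'<y''$,
\begin{align}
[Xx|Yy]\,[Xx'|Yy']-[Xx|Yy']\,[Xx'|Yy]&=[X|Y]\,[Xxx'|Yyy'],\label{eq_syl}\\
[X|Yy']\,[Xx|Yyy'']-[X|Yy]\,[Xx|Yy'y'']&=[X|Yy'']\,[Xx|Yyy'].\label{eq_plu}
\end{align}
Consider the quotient $[X|Yy']/[X|Yy]$ for a strictly totally positive function. By \eqref{eq_syl}, it increases with each point of $X$. By \eqref{eq_plu}, it also increases when one deletes a point of $X$ together with a point of $Y$ to the right of $y'$.

The first lemma bounds this quotient without any separation assumption on $X$. The random matrix model in its proof, and its connection with total positivity, come from Olshanski and Vershik \cite{OV96}.

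\begin{lemma}\label{lem_matrix}
Let $g$ be a strictly totally positive probability density with mean $\mu$ and variance $\sigma^2$. Let $\#X=n$ and $\#Y=n-1$, and let $y<y'$ lie to the right of $Y$. If $\max X<y+\mu-2\sigma\sqrt n$, then
\[
\frac{[X|Yy']}{[X|Yy]}\leq\prod_{z\in Y}\frac{y'-z}{y-z}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1}. By approximation, we may assume that $g$ is the density of $\mu_0+\sqrt vZ+\sum_{\nu=1}^d\delta_\nu\mathcal E_\nu$, with $v>0$. Let $\Delta=\diag(\delta_1,\dots,\delta_d)$ and consider the Hermitian $n\times n$ matrix
\[
\Xi=\mu_0I+\sqrt v\,\Xi_0+W^*\Delta W .
\]
Here $\Xi_0$ is Hermitian with density proportional to $e^{-\tr(\Xi_0^2)/2}$, and $W$ is an independent $d\times n$ matrix of independent standard complex Gaussians. The law of $\Xi$ is invariant under unitary conjugation, and its diagonal entries are independent with density $g$. Hence $\mathbb E\,e^{-2\pi i\tr(T\Xi)}=\prod_j\hat g(t_j)$ for every Hermitian $T$ with eigenvalues $t_j$.

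Let $P(z_1,\dots,z_n)$ be the value of the density of $\Xi$ at $\diag(z)$, and let $\mathcal V$ be the Vandermonde determinant. Fourier inversion, Weyl's integration formula and the Harish-Chandra--Itzykson--Zuber formula give, with non-zero constants,
\begin{equation}\label{eq_wr}
\begin{aligned}
P(z)&=\frac{c_n}{\mathcal V(z)}\int_{\R^n}\mathcal V(t)\det\big(e^{2\pi i t_jz_k}\big)\prod_j\hat g(t_j)\,dt\\
&=c_n'\,\frac{\det\big(g^{(j-1)}(z_k)\big)}{\mathcal V(z)} .
\end{aligned}
\end{equation}

\noindent\emph{Step 2}. We claim that $P$ is non-decreasing in $z_n$ for $z_n\leq\mu-2\sigma\sqrt n$. By the definition of $\Xi$,
\[
P(z)=c\;\mathbb E\exp\Big(-\frac1{2v}\big\|\diag(z)-\mu_0I-W^*\Delta W\big\|_{\mathrm{HS}}^2\Big)>0 .
\]
Write $W=(W_0,w)$, where $w$ is the last column. The terms of the squared norm that involve $w$ or $z_n$ are
\[
(z_n-\mu_0-w^*\Delta w)^2+2\|W_0^*\Delta w\|^2 .
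\]
Fix $W_0$ and absorb the second term into the Gaussian law of $w$. This exhibits $z_n\mapsto P(z)$ as a positive mixture of the densities of variables $\mu_0+\sqrt vZ+w^*\Delta w$, where $w$ is now a centered complex Gaussian vector with covariance
\[
\Sigma=(I+v^{-1}\Delta W_0W_0^*\Delta)^{-1}.
\]
Diagonalizing $\Sigma^{1/2}\Delta\Sigma^{1/2}$ shows that each of these densities is log-concave. Since $0\leq\Sigma\leq I$, its variance is $v+\|\Sigma^{1/2}\Delta\Sigma^{1/2}\|_{\mathrm{HS}}^2\leq\sigma^2$. Since $I-\Sigma$ has rank at most $n-1$, its mean differs from $\mu$ by $|\tr((I-\Sigma)\Delta)|\leq\sigma\sqrt{n-1}$. The claim follows from \eqref{eq_mode} and $\sqrt{n-1}+\sqrt3\leq2\sqrt n$.

\smallskip
\noindent\emph{Step 3}. Let $x=\max X$ and $Y=\{y_1,\dots,y_{n-1}\}$. The quotient in the statement increases as all points of $X$ move up to $x$. By \eqref{eq_wr}, its limit is
\[
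\frac{P(x-y_1,\dots,x-y_{n-1},x-y')}{P(x-y_1,\dots,x-y_{n-1},x-y)}\prod_{z\in Y}\frac{y'-z}{y-z}.
\]
The first factor is at most $1$ by Step 2.
\end{proof}

Next we study finite sums with the largest possible number of zeros. Fix integers $k_0<k_1$, let $M=k_1-k_0$, and take points $\lambda_{k_0+1}<\dots<\lambda_{k_1}$. For strictly totally positive $g$, there is, up to a scalar, exactly one non-zero sum $F=\sum_{k=k_0}^{k_1}b_k\,g(\cdot-k)$ that vanishes at these points. Set
\[
\rho_p=\Big|\frac{b_p}{b_{p-1}}\Big|\quad(k_0<p\leq k_1),\qquad
\ell(x)=k_0+\#\{p:\lambda_p\leq x\}.
\]
By Cramer's rule, $1/\rho_p$ is a quotient of the kind just considered, with $y=p-1$ and $y'=p$. So $\rho_p$ is a decreasing function of each $\lambda_j$.

Suppose that $e^{-sx}g(x)$ is a multiple of a probability density with mean $\mu$ and variance $\sigma^2$. Then
\begin{equation}\label{eq_basic}
\lambda_p<p-1+\mu-2\sigma\sqrt M\quad\Longrightarrow\quad\rho_p\geq e^s/M .
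\end{equation}
Indeed, for $s=0$, delete the zeros and shifts with index larger than $p$, and apply Lemma \ref{lem_matrix}; the product there equals $p-k_0\leq M$. The general case follows because multiplying $g$ by $e^{-sx}$ multiplies $\rho_p$ by $e^{-s}$. Note that $g$ itself need not be integrable in \eqref{eq_basic}.

This estimate only reaches values of $s$ between the negative and the positive poles. To pass beyond them, let $|s|\geq E>0$. Call a pole \emph{near} if it lies strictly between $0$ and $s+E\sgn s$, and \emph{far} otherwise. When $s<0$, the near poles in $(s+E,0)$ are called \emph{reversed}; when $s>0$, no pole is reversed. Let $N$ be the number of near poles if $s>0$, and minus the number of reversed poles if $s<0$. Define
\begin{equation}\label{eq_par}
\begin{gathered}
m=vs+\sum_{a\text{ far}}\int_0^s\frac{dy}{(y-a)^2},\qquad
\sigma^2=v+\sum_{a\text{ far or reversed}}\frac1{(s-a)^2},\\
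\mu=-m+\sum_{a\text{ near}}\frac1a+\sum_{a\text{ reversed}}\frac1{s-a}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem_ratio}
Let $g$ be strictly totally positive, as in \eqref{eq_tp}. If $\ell(x)\geq p+N$ for some $x<p-1+\mu-2\sigma\sqrt M$, then $\rho_p\geq e^s/M$.
\end{lemma}

\begin{proof}
We approximate $g$ by functions of Gaussian type with distinct poles, letting each perturbed pole keep its labels. Since $\mu$, $\sigma$ and $\rho_p$ converge, it suffices to treat these functions.

Consider kernels $G$ that are convolutions of a Gaussian with finitely many \emph{right factors} $e^{ax}1_{x>0}$ and \emph{left factors} $e^{ax}1_{x<0}$. We require that the exponents be distinct, and that all right exponents be smaller than all left ones. For $t$ between the two groups, $e^{-tx}G(x)$ is a multiple of a translate of a function of Gaussian type. Thus it is bounded, and $G$ is strictly totally positive. The function $g$ is such a kernel: negative poles give right factors and positive poles give left factors. We describe two operations that do not increase $\rho_p$.

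\smallskip
\noindent\emph{Step 1. Removing a factor.} This is the use of Rolle's theorem from \cite{GRS18,R20}. The operator $\partial_x-a$ removes the factor with exponent $a$ and preserves the coefficients of $F$ up to a common sign. The function $e^{-ax}F(x)$ tends to zero at $-\infty$ for a right factor, and at $+\infty$ for a left factor. Hence $F'-aF$ has $M$ zeros $\lambda_j'$, and the ratios $\rho_p$ are unchanged. For a right factor, $\lambda_j'<\lambda_j$ for all $j$. For a left factor, $\lambda_j'<\lambda_{j+1}$ for $j<k_1$.

\smallskip
\noindent\emph{Step 2. Reversing a factor.} Let $a$ be the largest right exponent, and let $K$ be the convolution of the Gaussian with all other factors. Let $\tilde G$ be obtained from $G$ by turning the factor with exponent $a$ into a left factor. Then
\[
G(x)=e^{ax}\int_{-\infty}^xe^{-ay}K(y)\,dy,\qquad
\tilde G(x)=e^{ax}\int_x^\infty e^{-ay}K(y)\,dy,
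\]
so $G+\tilde G=Ae^{ax}$ with $0<A<\infty$. Discard $\lambda_{k_1}$ and add any point $\lambda_*$ to the left of all the $\lambda_j$. We claim that the ratio $\tilde\rho_p$, formed with $\tilde G$ and the new points, satisfies $\tilde\rho_p\leq\rho_p$.

As $\lambda_{k_1}\to+\infty$, the last row of the matrix $(G(\lambda_j-k))_{j,k}$ tends, after rescaling, to $(e^{-ak})_k$. As $\lambda_*\to-\infty$, the rescaled row $(\tilde G(\lambda_*-k))_k$ has the same limit. Since $G+\tilde G=Ae^{ax}$, the two limiting matrices have the same maximal minors up to sign.

None of these minors vanishes. Otherwise there would be a non-trivial combination $F_0$ of $M$ translates of $G$ such that $e^{-ax}F_0(x)$ vanishes at $M-1$ points and at $\pm\infty$. Then $F_0'-aF_0$ would be a non-trivial combination of $M$ translates of $K$ with $M$ zeros, which is impossible. So $\rho_p$ and $\tilde\rho_p$ have a common limit. By monotonicity, $\rho_p$ decreases to it and $\tilde\rho_p$ increases to it, which proves the claim.

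\smallskip
\noindent\emph{Step 3}. If $s>0$, remove the $N$ factors of the near poles. If $s<0$, reverse the factors of the $|N|$ reversed poles in decreasing order, always adding points smaller than $x$. Then remove the factors of the other near poles, which are right factors. In both cases, $\ell(x)\geq p+N$ implies that the final zero with index $p$ is at most $x$.

The number $s$ lies between the right and left exponents of the final kernel $G$. The normalization of $e^{-sy}G(y)$ has variance $\sigma^2$ and mean
\[
-vs+\sum_{\text{all }a}\frac1a+\sum_{a\text{ far or reversed}}\frac1{s-a}=\mu .
\]
The conclusion follows from \eqref{eq_basic}.
\end{proof}

The last lemma shows how accurately a single coefficient can be computed from finitely many samples.

\begin{lemma}\label{lem_tail}
Let $g$ be strictly totally positive, as in \eqref{eq_tp}. Let $R$ be large in terms of $g$, and $h=\lceil R^{9/10}\rceil$. Let $k_0\leq0<q$ be integers and $k_1=q+h$. Assume that $M=k_1-k_0\leq R$ and $\lambda_{k_0+1}<\dots<\lambda_{k_1}\leq q-h$. Set
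\[
U(k)=\ell(k-h)-h-k,\qquad k\in\Z.
\]
Let $H$ be the linear combination of the functions $g(\lambda_p-\cdot)$ with $H(0)=1$ and $H(k)=0$ for all other integers $k\in[k_0,k_1)$. Then
\[
\sum_{k\geq k_1}|H(k)|\leq\exp\Big(CR^{5/4}-\sum_{k=1}^q\phi(U(k))\Big),
\]
where $C$ depends only on $g$.
\end{lemma}

\begin{proof}
Set $E=R^{1/4}$.

\smallskip
\noindent\emph{Step 1}. Let $|t|\geq3E$ and $|\theta(t)|\leq R$, and put $w=\lceil\theta(t)\rceil$. We claim that there is an integer $\tau$ in the closed interval between $0$ and $w$ such that, for all $p$,
\begin{equation}\label{eq_level}
U(p-\tau)\geq\theta(t)\quad\Longrightarrow\quad\log\rho_p\geq t-5E .
\end{equation}
We use the quantities \eqref{eq_par} with $s=t-2E$. Both $N$ and $m$ are zero or have the sign of $t$.

Suppose that $t>0$. A near pole $a$ contributes at least $1-1/a-1/E$ to $\theta(t)$, and $\sum_{a\text{ near}}1/a\leq C\sqrt N$ by Cauchy--Schwarz. A far positive pole contributes at least $1-\pi^2/E^2$ times its contribution to $m$. A negative pole contributes at least its contribution to $m$ minus $\pi^2|a|^{-3}$. Therefore
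\[
\theta(t)\geq(1-1/E)(N+m)-C\sqrt N-C .
\]
It follows that $N+m\leq2R$, and then that
\begin{equation}\label{eq_Nm}
N+m\leq\theta(t)+h/3 .
\end{equation}

Suppose that $t<0$. If there are more than $R$ near poles, apply Lemma \ref{lem_ratio} with $s-2E$ in place of $s$. More than $M$ poles are then reversed, so its hypothesis holds for every $p$, and \eqref{eq_level} follows with $\tau=0$. We may thus assume that there are at most $R$ near poles. A reversed pole contributes at most $1$ to $|\theta(t)|$, and any other near pole at most $1/E$. Hence $|\theta(t)|\leq|N|+R/E+|m|$, and \eqref{eq_Nm} holds again.

In both cases there are at most $2R$ near poles, so $-\mu\leq m+C\sqrt R+R/E$. A far pole with the sign of $s$ satisfies $(s-a)^{-2}\leq\frac2E\big|\int_0^s(y-a)^{-2}dy\big|$. A pole of the opposite sign satisfies $(s-a)^{-2}\leq a^{-2}$. Hence $\sigma^2\leq C+R/E^2+2|m|/E$, and
\[
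T:=1-\mu+2\sigma\sqrt M\leq m+CR^{3/4}+CR^{3/8}|m|^{1/2}.
\]
Distinguishing the cases $|m|\leq2R$ and $m<-2R$, we get
\begin{equation}\label{eq_T}
T\leq\max(m+h/3,\,-R).
\end{equation}

Among the integers between $0$ and $w$, let $\tau$ be one closest to $m$. Then
\[
T<\tau+h,\qquad N\leq w-\tau+h .
\]
If $m$ lies between $0$ and $w$, this follows from \eqref{eq_Nm}, \eqref{eq_T}, $|\tau-m|\leq1$ and $\tau\geq-R$. Otherwise $\tau=w$. For $t>0$ we then use that \eqref{eq_Nm} gives $m\leq w+h/3$ and $N\leq h/3$. For $t<0$ we use $m<w$, $w\geq-R$ and $N\leq0$.

Now suppose that $U(p-\tau)\geq\theta(t)$. Since $U$ is integer-valued, the point $x=p-\tau-h<p-T$ satisfies $\ell(x)\geq p-\tau+h+w\geq p+N$. Lemma \ref{lem_ratio} gives \eqref{eq_level}.

\smallskip
\noindent\emph{Step 2}. The function $k+U(k)$ is non-decreasing, and $U(q)=0$. Also, $|U(k)|\leq R$ for $1\leq k\leq q$. We show that, for $t$ as in Step 1,
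\begin{equation}\label{eq_count}
\#\{1\leq p\leq q:\log\rho_p\geq t-5E\}\geq\#\{1\leq k\leq q:\phi(U(k))\geq t\}.
\end{equation}
Let $t>0$. If $k$ is counted on the right, then $1\leq k+\tau\leq k+U(k)\leq q$, so $p=k+\tau$ is counted on the left. Let $t<0$. If $p\in[1,q]$ is not counted on the left, then $k=p-\tau\geq1$ satisfies $U(k)<\theta(t)\leq\tau$. Thus $k+U(k)<p\leq q$, so $k<q$, and $k$ is not counted on the right. This proves \eqref{eq_count}.

Arrange the numbers $\log\rho_p$ and the numbers $\phi(U(k))$ in decreasing order and compare them term by term. For values of $\phi(U(k))$ in $(-3E,3E)$, use $t=-3E$, which is allowed by \eqref{eq_growth}. We obtain
\[
\sum_{p=1}^q\log\rho_p\geq\sum_{k=1}^q\phi(U(k))-11ER .
\]
For $q<p\leq k_1$, estimate \eqref{eq_basic} with $s=0$ gives $\rho_p\geq1/R$, because $\lambda_p\leq p-1-h$. Finally, $\sum_kb_kH(k)$ is a linear combination of the values $F(\lambda_p)$, so it vanishes. Therefore
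\[
|H(k_1)|=\Big|\frac{b_0}{b_{k_1}}\Big|=\prod_{p=1}^{k_1}\rho_p^{-1}
\leq\exp\Big(CR^{5/4}-\sum_{k=1}^q\phi(U(k))\Big).
\]

\noindent\emph{Step 3}. Fix $s_0>0$ smaller than all positive poles. For $y\geq k_1$, the function $H(y)$ is a constant multiple of $[X|Yy]$, where $X=\{\lambda_p\}$ and $Y=\{k_0,\dots,k_1-1\}\setminus\{0\}$. Since $\max X\leq k_1-2h$, Lemma \ref{lem_matrix} applies to the normalization of $e^{-s_0x}g(x)$. It gives
\[
|H(k_1+j)|\leq e^{-s_0j}\binom{M+j}{M}|H(k_1)|,\qquad j\geq0 .
\]
Summing over $j$, we get $\sum_{k\geq k_1}|H(k)|\leq(1-e^{-s_0})^{-M-1}|H(k_1)|\leq e^{CR}|H(k_1)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_jensen}]
Choose $k_*\in\Z$ so that $f(\cdot+k_*)=\sum_kc_k\,g(\cdot-k)$ has $c_0\neq0$. This function vanishes on $\Lambda-k_*$. If $H$ is a finite linear combination of functions $g(\lambda-\cdot)$, where each $\lambda$ is one of its zeros, then
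\begin{equation}\label{eq_dual}
\sum_{k\in\Z}c_kH(k)=0 .
\end{equation}

\noindent\emph{Part (a).} Let $R=C_1r$, with $C_1$ so large that $\Lambda-k_*$ has at most $R$ points in $(0,2r]$. Let $h=\lceil R^{9/10}\rceil$, $\Gamma=(\Lambda-k_*)\cap(h,2r]$, $k_0=1-2h$, and
\[
U(k)=k_0+\#\{\lambda\in\Gamma:\lambda\leq k-h\}-h-k,\qquad
S(q)=\sum_{k=1}^q\phi(U(k)).
\]
We claim that $\max_{q\geq0}S(q)\leq CR^{5/4}$ for large $r$.

Since $\Gamma$ is finite, $S(q)\to-\infty$. Let $q$ be the last maximizer; we may assume that $q\geq1$. Then $U(q)\geq0>U(q+1)\geq U(q)-1$, so $U(q)=0$. Thus, with $k_1=q+h$, exactly $k_1-k_0$ points of $\Gamma$ are at most $q-h$. Lemma \ref{lem_tail} applies to these points, and its function $H$ satisfies
\[
\sum_{k\geq k_1}|H(k)|\leq\exp\big(CR^{5/4}-S(q)\big).
\]
We apply the lemma once more, to $g(-\cdot)$, the reflected points and $H(-\cdot)$. The parameters $(k_0,q,k_1)$ become $(1-k_1,h,2h)$, and $U(k)$ becomes $h-k$ for $1\leq k\leq h$. By \eqref{eq_growth},
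\[
\sum_{k<k_0}|H(k)|\leq\exp\big(CR^{5/4}-ch^{3/2}\big).
\]
This tends to zero, because $h^{3/2}\geq R^{27/20}$. So \eqref{eq_dual} gives $|c_0|/2\leq\|c\|_\infty\exp(CR^{5/4}-S(q))$, which proves the claim.

For large $r$, we have $U(k)\geq-\eps r$ when $k\leq2h$. Moreover, since $n(h+k_*)=O(h)$,
\[
U(\lceil x\rceil+2h)\geq n(x)-x-Ch\geq n(x)-x-\eps r,\qquad 0<x\leq r.
\]
Consequently,
\[
\int_0^r\phi\big(n(x)-x-\eps r\big)\,dx\leq\max_qS(q)-S(2h)\leq CR^{5/4}+2h\,|\phi(-\eps r)| .
\]
By \eqref{eq_growth}, the right-hand side is at most $\eps r|\phi(-\eps r)|$ for large $r$.

\smallskip
\noindent\emph{Part (b).} Suppose that $n(x)-x$ is unbounded above. Taking real or imaginary parts, we may assume that the $c_k$ are real. The unboundedness is not affected by a translation. By Rolle's theorem, it also survives the removal of finitely many factors of $\hat g$ by the operators $I+\delta_\nu\partial_x$, which preserve the coefficients. So we may assume that $g$ is the density of $\sum_{\nu>\nu_0}\delta_\nu\mathcal E_\nu$, where all these $\delta_\nu$ are positive and $\nu_0$ is as large as we wish.

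Fix $s>0$ with $\|c\|_\infty\sum_{k\geq1}e^{-sk}<|c_0|$. As $\nu_0\to\infty$, the mean and variance of the normalization of $e^{sx}g(x)$ tend to zero. By \eqref{eq_mode}, we may therefore assume that $g(1+k)\leq e^{-sk}g(1)$ for $k\geq1$.

List the zeros under consideration that exceed $1$ as $\lambda_0<\lambda_1<\cdots$. There is a least $d\geq1$ with $\lambda_d\leq d+1$, and then $\lambda_j>j$ for all $j\leq d$. Let $X=\{\lambda_1,\dots,\lambda_d\}$ and $Y=\{1,\dots,d\}$. Let $H(y)$ be the determinant of $g(\lambda-z)$ with rows $\lambda=\lambda_0,\dots,\lambda_d$ and columns $z=y,1,\dots,d$. By \eqref{eq_sw}, $H(0)>0$ and $[X|Y]>0$. Since $g$ vanishes on $(-\infty,0]$, we have $H(k)=0$ for all $k\geq1$, and
\[
[X\cup\{1\}\,|\,Yy]=g(1-y)\,[X|Y],\qquad y\leq0 .
\]
Now \eqref{eq_syl}, with $x=1$, $x'=\lambda_0$, $y=-k$ and $y'=0$, gives
\[
0\leq H(-k)\leq\frac{g(1+k)}{g(1)}H(0)\leq e^{-sk}H(0),\qquad k\geq1 .
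\]
By the choice of $s$, this contradicts \eqref{eq_dual}.
\end{proof}

It remains to construct the counterexample. We choose a generator for which a deficit of zeros outweighs an equal excess at certain scales on the positive half-line, and at other scales on the negative half-line. Two functions can then take turns in carrying the excess.

\begin{proof}[Proof of Theorem \ref{th_counter}]
Let
\[
\psi(u)=\frac u2+\frac{|u|}{10}\sin\log|u|,\qquad\psi(0)=0,\qquad K=e^{2\pi}.
\]
Then $\psi(Ku)=K\psi(u)$ and $0.35\leq\psi'\leq0.65$. The function $\chi(t)=\psi^{-1}(t)-t$ satisfies $1/2\leq\chi'\leq2$. For a large constant $A$, let $g$ be given by \eqref{eq_tp} with $v=1/A$ and poles
\[
a_j=A\chi^{-1}(j),\qquad j\in\Z\setminus\{0\}.
\]
These poles are at least $A/2$ apart.

\smallskip
\noindent\emph{Step 1. An exponential B-spline of infinite order.} Let $X_j$ have the law of $\delta_j\mathcal E_j$ conditioned on $|\delta_j\mathcal E_j|\leq1$. Let $B$ be the density of $\sqrt vZ+\sum_j(X_j-\delta_j)$, with independent summands. It is smooth, positive and log-concave, and
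\[
\hat B(\xi)=\hat g(\xi)\prod_j\frac{1-e^{-|a_j|}e^{2\pi i\xi\sgn a_j}}{1-e^{-|a_j|}} .
\]
The product has an absolutely convergent Fourier series, so $V^\infty(B)\subseteq V^\infty(g)$.

Let $\beta=B'/B$, and let $B_s$ be the normalization of $e^{-sx}B(x)$. Then $x$ is a mode of $B_s$ exactly when $\beta(x)=s$. Passing from $B$ to $B_s$ reweights the law of each summand by $e^{-sx}$. Hence $B_s$ has variance $v+\sum_jV(s-a_j)$, where
\[
V(t)=\frac1{t^2}-\frac1{4\sinh^2(t/2)}
\]
is the variance of the density proportional to $e^{tx}$ on a unit interval. We have $0\leq V(t)\leq\min(1,t^{-2})$ and $\int_\R V=1$.

The variance of $B_s$ is thus bounded, and it is minus the derivative of the mean. Integrating, and using the separation of the poles, we find that the mean of $B_s$ is
\[
-s/A-\chi(s/A)+O(\log(2+|s|))=-\psi^{-1}(s/A)+O(\log(2+|s|)).
\]
By \eqref{eq_mode}, with a constant depending on $A$,
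\begin{equation}\label{eq_beta}
\beta(x)=A\psi(-x)+O(\log(2+|x|)).
\end{equation}

We next show that, for large $A$,
\begin{equation}\label{eq_gap}
\beta(x)-\beta(x')\geq60\qquad\text{whenever } x'-x\geq\tfrac{21}{20}.
\end{equation}
Suppose that $x<x'$ and that the interval $I=[\beta(x'),\beta(x)]$ has length less than $60$. Let $a_j$ be a pole closest to $I$. For large $A$, all other poles are at distance at least $A/5$ from $I$. For $s\in I$, the reweighted sum of all summands except $X_j$ therefore has variance $O(1/A)$, and its mean varies by $O(1/A)$ over $I$. By \eqref{eq_mode}, all its modes, for all $s\in I$, lie in one interval of length $O(A^{-1/2})$. Since $X_j$ is supported in a unit interval, all modes of $B_s$, $s\in I$, lie in one interval of length $1+O(A^{-1/2})$. These modes include $x$ and $x'$, and the implied constants are absolute. This proves \eqref{eq_gap}.

Fix such an $A$. The function $Q(y)=B(y)/B(y+1)$ is non-decreasing, and
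\begin{equation}\label{eq_Q}
\log\frac{Q(y+\frac1{10})}{Q(y)}=\int_0^{1/10}\big(\beta(y+z)-\beta(y+\tfrac{11}{10}-z)\big)\,dz\geq\frac{60}{40}>\log4 .
\end{equation}

\noindent\emph{Step 2. Two counting functions.} We construct a $1$-Lipschitz function $w$ with $w(Kx)=Kw(x)$ such that, for both signs,
\begin{equation}\label{eq_w}
I_\pm(r):=\int_0^r\psi(\pm w(x))\,(1\pm w'(x))\,dx\leq-cr^2,\qquad r\in\R .
\end{equation}
Divide $[1,K]$ into $2J$ equal intervals. On each of them, let $|w|$ be the minimum of a constant $b>0$ and the distance to the endpoints, and let the sign of $w$ alternate from one interval to the next. Extend $w$ to $[0,\infty)$ by the scaling relation. Then $I_\pm(Kr)=K^2I_\pm(r)$, and so
\[
I_\pm(1)=\frac{I_\pm(K)-I_\pm(1)}{K^2-1}.
\]
Let $b\to0$ through values with $\sin\log b=-1$. On $[1,K]$, the integrand in \eqref{eq_w}, divided by $b$, converges boundedly almost everywhere to a step function with alternating values $0.4$ and $-0.6$. If we then let $J\to\infty$, we see that $I_\pm(r)/b$ approaches
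\[
-\frac1{10}\Big(\frac1{K+1}+r-1\Big)<0,
\]
uniformly on $[1,K]$. So suitable $J$ and $b$ give \eqref{eq_w} for $r\geq0$. On the negative half-line we use the same construction with $\sin\log b=1$. The alternating values are now $0.6$ and $-0.4$, and the orientation of the integral gives \eqref{eq_w} for $r\leq0$.

For small $\kappa\in(0,1)$, set $D=2+\kappa$ and $n_\pm(x)=Dx/2\pm w(x)$. Then $\kappa/2\leq n_\pm'\leq D-\kappa/2$ and $n_++n_-=Dx$. The integrand below differs from the one in \eqref{eq_w} by $O(\kappa|x|)$. We can therefore fix $\kappa$ so that
\begin{equation}\label{eq_n}
\int_0^r\psi\big(n_\pm(x)-x\big)\,n_\pm'(x)\,dx\leq-\frac c2\,r^2,\qquad r\in\R .
\end{equation}

Split $D^{-1}\Z$ into two increasing sequences $(\lambda_p^+)_{p\in\Z}$ and $(\lambda_p^-)_{p\in\Z}$, by assigning $l/D$ to the first one exactly when $\lfloor n_+(l/D)\rfloor>\lfloor n_+((l-1)/D)\rfloor$. Their signed counting functions are $n_\pm+O(1)$. Hence $\lambda_p^\pm=n_\pm^{-1}(p)+O(1)$.

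\smallskip
\noindent\emph{Step 3. The two functions.} Define $d_0^\pm=1$ and $d_p^\pm/d_{p-1}^\pm=1/Q(\lambda_p^\pm-p)$, for $p\in\Z$. By \eqref{eq_beta},
\[
\log d_q^\pm=A\int_0^q\psi\big(y-n_\pm^{-1}(y)\big)\,dy+O\big(|q|\log(2+|q|)\big).
\]
After the substitution $y=n_\pm(x)$, estimate \eqref{eq_n} shows that this tends to $-\infty$ as $|q|\to\infty$. Thus
\[
f_\pm=\sum_{k\in\Z}(-1)^kd_k^\pm B(\cdot-k)\in V^\infty(g).
\]

We locate zeros of $f_\pm$ by the classical dominant term argument. Let $x\in[\lambda_p^\pm+\frac1{10},\lambda_{p+1}^\pm-\frac1{10}]$ and $T_k=d_k^\pm B(x-k)$. By \eqref{eq_Q}, the quotient
\[
\frac{T_k}{T_{k-1}}=\frac{Q(x-k)}{Q(\lambda_k^\pm-k)}
\]
is at least $4$ for $k\leq p$ and at most $1/4$ for $k>p$. So $\sum_{k\neq p}T_k\leq\frac23T_p$, and $(-1)^pf_\pm(x)>0$. Consequently, $f_\pm$ is non-zero and has a zero within $1/10$ of each $\lambda_p^\pm$.

Choose one such zero for each point of $D^{-1}\Z$, and let $\Lambda$ be the resulting set. Since $D<3$, it is separated, and $D^-(\Lambda)=D>2$. The product $f_+f_-$ vanishes on $\Lambda$. Hence $f_1=f_++f_-$ and $f_2=f_+-f_-$ have the same modulus on $\Lambda$, although $f_1\not\equiv\pm f_2$.
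\end{proof}

\end{document}
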